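# On the representation of a given integer by an indefinite binary Hermitian form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an integral indefinite binary Hermitian form over an imaginary quadratic field $K$, and let $G$ be any finite index subgroup of $\mathrm{SL}_2(\mathcal O_K)$. We prove that the number of nonequivalent representations of an integer $n$ by $f$ in an orbit of $G$ is given by local densities, up to an error whose absolute value saves a power on average over $n$. Neither the exceptional integers nor the dependence of the exponent on $G$ can be removed.

## 1. Introduction

The arithmetic of binary Hermitian forms goes back to Hermite, Bianchi and Humbert (see [EGM2, Chap. 9]). Elstrodt, Grunewald and Mennicke [EGM1] computed their representation numbers, summed over the classes of a given discriminant. For a single indefinite form, Parkkonen and Paulin [PP1] counted the nonequivalent representations of all integers up to a given bound, by the vectors in an orbit of any finite index subgroup of the Bianchi group. They later obtained a power saving error term [PP2]. In this paper, we show that their formula holds for almost every integer separately.

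For congruence subgroups, individual representation numbers are governed by Siegel's mass formula [Sie]. The Bianchi groups have many other finite index subgroups, for which no such formula is available. The closest results we know are those of Bourgain and Kontorovich [BK] and of Fuchs, Stange and Zhang [FSZ] on curvatures in circle packings. They prove that almost every locally admissible integer occurs, for certain Kleinian groups of infinite covolume containing a Fuchsian congruence subgroup. We assume finite covolume, but we need no such subgroup, and we obtain the asymptotic number of representations.

Let $K$ be an imaginary quadratic field, with discriminant $D_K$, quadratic character $\chi$ and ring of integers $\mathcal O$. Let $\Gamma_K=\mathrm{SL}_2(\mathcal O)$, and let $\Gamma(M)$ be the kernel of its reduction modulo $M$. Put $e_1=(1,0)$, so that $\mathcal P=\Gamma_Ke_1$ is the set of relatively prime pairs in $\mathcal O^2$. Fix a form
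$$f(u,v)=a|u|^2+2\,\mathrm{Re}(bu\bar v)+c|v|^2,\qquad a,c\in\mathbb Z,\quad b\in\mathcal O,\quad \Delta=|b|^2-ac>0,$$
and let $\mathrm{SU}_f(\mathcal O)$ be its stabilizer in $\Gamma_K$. For a finite index subgroup $G$ of $\Gamma_K$, let
$$r_{f,G}(n)=\mathrm{Card}\;(\mathrm{SU}_f(\mathcal O)\cap G)\backslash\{z\in Ge_1: f(z)=n\},\qquad \psi_{f,G}(s)=\sum_{|n|\le s}r_{f,G}(n).$$
By [PP1, PP2], there are an explicit constant $C_{f,G}>0$ and some $\kappa>0$ such that
$$\psi_{f,G}(s)=C_{f,G}\,s^2+O(s^{2-\kappa}).\tag{1}$$
For instance, $C_{f,\Gamma_K}=\pi\,\mathrm{Covol}(\mathrm{SU}_f(\mathcal O))/(2|D_K|\zeta_K(2)\Delta)$.

For $n\neq0$, define the local density
$$\sigma_{f,G}(n)=\lim_{q=k!\to\infty}\;q\;\frac{\mathrm{Card}\{z\in Ge_1\bmod q\;:\;f(z)\equiv n\bmod q\}}{\mathrm{Card}(Ge_1\bmod q)}.$$
It is positive if and only if $f$ represents $n$ on $Ge_1$ modulo every positive integer (see Lemma 8).

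**Theorem 1.** *For every finite index subgroup $G$ of $\Gamma_K$, there exists $\kappa>0$ such that*
$$\sum_{0<|n|\le s}\Big|\,r_{f,G}(n)-C_{f,G}\,\sigma_{f,G}(n)\,|n|\,\Big|=O(s^{2-\kappa}).$$

Removing the outer absolute values gives back (1). Keeping them gives the following result, which applies in particular to almost all primes.

**Corollary 2.** *There exists $\kappa'>0$ such that all but $O(s^{1-\kappa'})$ integers with $0<|n|\le s$ satisfy*
$$r_{f,G}(n)=C_{f,G}\,\sigma_{f,G}(n)\,|n|\,\big(1+O(|n|^{-\kappa'})\big).$$

One could hope for a formula without exceptions, or for an exponent independent of $G$. Both hold for congruence subgroups, where we obtain the optimal exponent in (1), and both fail in general.

**Theorem 3.**

1. *If $G$ is a congruence subgroup, for instance $\Gamma_K$, then every term of the sum in Theorem 1 vanishes, and*
$$\psi_{f,G}(s)=C_{f,G}\,s^2+O(s\log s).$$
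*The error term is not $o(s\sqrt{\log\log s})$.*
2. *Let $f(u,v)=u\bar v+\bar uv$ and $M=8|D_K|$. There is a subgroup $G$ of index $2$ in $\Gamma(M)$ such that $r_{f,G}(n)=2\,C_{f,G}\,\sigma_{f,G}(n)\,n>0$ for all $n=M^2j^2$ with $j\ge1$.*
3. *If $f$ has no zero in $K^2-\{0\}$, then for every $\kappa\in\,]0,1[$ there is a finite index subgroup $G$ for which (1), hence also the estimate of Theorem 1, fails with this exponent.*

The exact formula in the first assertion is a case of Siegel's theorem. The second assertion is a reciprocity phenomenon, like the one found for Apollonian packings in [HKRS]. We do not determine the true size of the exceptional set for a given $G$.

The elements of norm one of $K$ permute the classes of representations of $n$. We average over these symmetries before applying the Cauchy–Schwarz inequality, as in the amplification method (compare [Ven]). The main new input is a spectral gap, uniform in the Hecke correspondence (Theorem 4). Its qualitative part adapts an argument of Serre and Thompson [Tho]. The uniformity comes from a majority vote along a second correspondence, an idea borrowed from local correction on square complexes in coding theory [DELLM].

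## 2. A spectral gap for Hecke correspondences

Fix an integer $M\ge3$, so that $\Gamma=\Gamma(M)$ is torsion free, and a finite symmetric generating set $S$ of $\Gamma$. A unitary representation $\rho:\Gamma\to\mathrm U(V)$ is *purely noncongruence* if it is irreducible and nontrivial, with finite image $Q$, and if $\rho(\Gamma(Mq))=Q$ for every $q\ge1$. We fix one. In this section, implied constants depend only on $K,M,S,\rho$. We denote means by $\mathbb E$, and the Hilbert–Schmidt norm on $\mathrm{End}(V)$ by $|\cdot|$.

Let $p_0$ be a large constant. An integer $d>1$ is *admissible* if it is a product of distinct primes $p\ge p_0$, each of the form $p=\alpha\bar\alpha$ with $\alpha\in1+M\mathcal O$. Let
$$\mathcal M_d=\{m\in \mathrm M_2(\mathcal O):\ \det m=d,\ m\equiv\mathrm{id}\bmod M\}.$$
The map $m\mapsto\ker(m\bmod d)$ identifies $\Gamma\backslash\mathcal M_d$ with $\mathbb P^1(\mathcal O/d)$, on which $\Gamma$ is transitive. Hence $\mathcal M_d$ is a single double coset of $\Gamma$. We write $\mathbb E_m$ for the mean over $\Gamma\backslash\mathcal M_d$.

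We use two unitary representations of $\Gamma$, both endowed with the mean square norm.

- The representation $\pi_d$ acts on the maps $\Theta:\mathcal M_d\to\mathrm{End}(V)$ satisfying $\Theta(\gamma m)=\rho(\gamma)\Theta(m)$, by $(\pi_d(\gamma)\Theta)(m)=\Theta(m\gamma)\rho(\gamma)^{-1}$.
- The representation $\pi^0_d$ acts on the maps $A:\Gamma\backslash\mathcal M_d\to\mathrm{End}(V)$, by $(\pi^0_d(\gamma)A)(m)=\rho(\gamma)A(m\gamma)\rho(\gamma)^{-1}$.

For a finite dimensional unitary representation $\pi$ of $\Gamma$ with finite image, let
$$\varepsilon(\pi)=\min_{\|\xi\|=1}\ \sum_{\gamma\in S}\|\pi(\gamma)\xi-\xi\|^2.$$

**Theorem 4.** *If $p_0$ is large enough, there exists $\varepsilon_0>0$ such that $\max\{\varepsilon(\pi_d),\varepsilon(\pi_{d'})\}\ge\varepsilon_0$ for all coprime admissible $d,d'$.*

Let us recall three results that the proof requires.

**(A)** Let $\alpha$ be a prime element of $\mathcal O$ not dividing $M$, and let $m_1=\mathrm{diag}(\alpha,1)$. The kernel of the reduction modulo $M$ of $\mathrm{SL}_2(\mathcal O[1/\alpha])$ is the amalgamated product of $\Gamma$ and $m_1\Gamma m_1^{-1}$ over their intersection (Ihara, see [Se2, II.1.4]). Every finite index subgroup of $\mathrm{SL}_2(\mathcal O[1/\alpha])$ is a congruence subgroup [Se1].

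**(B)** Fix a finite symmetric generating set of a finite index subgroup of $\Gamma_K$. The corresponding Cayley graphs of $\mathrm{SL}_2(\mathcal O/d)$, for squarefree $d$ with large enough prime factors, form an expander family [Var].

**(C)** Let $d,d'$ be coprime and admissible, and let $\Lambda_d$ consist of the elements of $\Gamma$ that are upper triangular modulo $d$. The Hecke operator of $\mathrm{diag}(d',1)$, normalized to fix the constants, has norm at most $\prod_{\mathfrak p\mid d'}2\,\mathrm N(\mathfrak p)^{-1/4}\le 4p_0^{-1/2}$ on the functions of mean zero in $L^2(\Lambda_d\backslash\mathrm{PGL}_2(\mathbb C))$. This is the bound of Gelbart and Jacquet [GJ] towards the Ramanujan conjecture, the continuous spectrum being tempered.

Applying (B) to $\ker\rho$, we get
$$\mathrm{dist}(A,\mathbb C\,\mathrm{id})^2\ll\sum_{\gamma\in S}\|\pi^0_d(\gamma)A-A\|^2.\tag{2}$$
Indeed, $\ker\rho$ acts in $\pi^0_d$ by permutations, so the right hand side controls $\|A-\mathbb E_mA\|^2$. By Schur's lemma, it also controls the squared distance from $\mathbb E_mA$ to the scalars.

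A *section* of $\pi$ is a map $F$ from the hyperbolic space $\mathbb H^3$ to the space of $\pi$, with $F(\gamma x)=\pi(\gamma)F(x)$ and $\|F\|^2=\mathbb E_{x\in\Gamma\backslash\mathbb H^3}\|F(x)\|^2<\infty$. Let $\mathsf B_tF(x)$ be the mean of $F$ on the ball $B(x,t)$. We write $\mathbb E_{x,y}$ for the mean over $x\in\Gamma\backslash\mathbb H^3$ and $y\in B(x,1)$, and we put
$$\mathcal D(F)=\mathbb E_{x,y}\|F(x)-F(y)\|^2=2\langle F-\mathsf B_1F,F\rangle.$$

**Lemma 5.** *Every section of $\pi$ satisfies $\varepsilon(\pi)\|F\|^2\ll\mathcal D(F)$. For every $\varepsilon_0>0$, there exists $\delta>0$ such that $\varepsilon(\pi)\ge\varepsilon_0$ implies $\|\mathsf B_tF\|\ll e^{-\delta t}\|F\|$.*

**Proof.** Write the spectral values of the Laplacian as $1-\nu^2$, with $\nu\in[0,1]\cup i\mathbb R$. The mean over spheres of radius $r$ acts by the multiplier $\sinh(\nu r)/(\nu\sinh r)$. Hence a lower bound $\mathcal D(F)\gg\|F\|^2$ on an invariant subspace is equivalent to the absence of spectrum near $0$, and it implies the exponential decay of $\mathsf B_t$. It remains to prove the first claim.

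Fix a ball $B$, and a ball $B'$ containing $B$ and $\gamma B$ for all $\gamma\in S$. Joining points of $B'$ by chains of small balls gives $\iint_{B'\times B'}\|F(x)-F(y)\|^2\ll\mathcal D(F)$. If $\xi$ is the mean of $F$ on $B$, then $\pi(\gamma)\xi$ is its mean on $\gamma B$. Therefore
$$\varepsilon(\pi)\|\xi\|^2\ll\mathcal D(F),\qquad \int_B\|F(x)\|^2dx\ll\|\xi\|^2+\mathcal D(F).$$
As $0$ is a simple isolated eigenvalue on $\Gamma\backslash\mathbb H^3$, the function $x\mapsto\|F(x)\|$ is within $O(\sqrt{\mathcal D(F)})$ of a constant in $L^2$. Thus $\|F\|^2\ll\int_B\|F(x)\|^2dx+\mathcal D(F)$. Since $\varepsilon(\pi)\ll1$, the claim follows. □

**Lemma 6.** *We have $\varepsilon(\pi_d)>0$ for every admissible $d$.*

**Proof.** Otherwise there is a nowhere vanishing $\Theta$ with $\Theta(\gamma_1m\gamma_2)=\rho(\gamma_1)\Theta(m)\rho(\gamma_2)$. Write $d=\alpha\beta$, where $\alpha\equiv1\bmod M$ has prime norm $p$. Let $m_1=\mathrm{diag}(\alpha,1)$ and $m_2=\mathrm{diag}(\beta,1)$. Define
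$$\rho_1(\gamma)=\rho(m_1^{-1}\gamma m_1)\ \text{ on }P_1=\Gamma\cap m_1\Gamma m_1^{-1},\qquad \rho_2(\gamma)=\rho(m_2\gamma m_2^{-1})\ \text{ on }P_2=\Gamma\cap m_2^{-1}\Gamma m_2.$$
Both attain their whole image on $\Gamma'=\Gamma(Md)$, hence are irreducible there. The map $\Theta(m_2m_1)$ intertwines them on $P_1\cap P_2$. After conjugating $\rho_2$, we may therefore assume that they agree on $P_1\cap P_2$. Both then take values in $Q$.

Let $N_1\subset P_1$ and $N_2\subset P_2$ be the kernels of the reductions of $\Gamma$ modulo $\alpha$ and $\beta$. We have $\Gamma=N_1N_2$ and $N_1\cap N_2=\Gamma'$. For $n_1\in N_1$, the two representations
$$n_2\mapsto\rho_2(n_1n_2n_1^{-1})\qquad\text{and}\qquad n_2\mapsto\rho_1(n_1)\rho_2(n_2)\rho_1(n_1)^{-1}$$
of $N_2$ agree on $\Gamma'$. By Schur's lemma, they differ by a character of the perfect group $N_2/\Gamma'\simeq\mathrm{SL}_2(\mathbb F_p)$, so they are equal. Hence $n_1n_2\mapsto\rho_1(n_1)\rho_2(n_2)$ is a well defined morphism $\Gamma\to Q$. It agrees with $\rho_1$ on $P_1=N_1(P_1\cap N_2)$.

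By (A), this morphism and $\rho(m_1^{-1}\cdot m_1)$ glue to a morphism from the amalgamated product to $Q$, whose kernel is a congruence subgroup. So $\rho$ is trivial on a congruence subgroup, a contradiction. □

The next lemma turns an almost invariant vector into one that is exactly invariant outside a small set.

**Lemma 7.** *If $\varepsilon=\varepsilon(\pi_d)$ is small enough, there is a vector $\Theta$ of $\pi_d$, with $|\Theta(m)|\le1$ everywhere, such that outside a proportion $O(\varepsilon)$ of the classes $\Gamma m$, we have $(\pi_d(\gamma)\Theta)(m)=\Theta(m)$ for all $\gamma\in S$, and the least singular value of $\Theta(m)$ is $\gg1$.*

**Proof.** Let $\Theta_0$ be a unit vector realizing $\varepsilon$. The group $Q^2$, of order $J$, acts on $\mathrm{End}(V)$ by left and right multiplications, without nonzero fixed vector. Choose $X_0$ in a real orthonormal basis of $\mathrm{End}(V)$ such that $\ell=\mathrm{Re}\langle\cdot,X_0\rangle$ satisfies $\mathbb E_m\mathbb E_{g\in Q^2}\,\ell(g\Theta_0(m))^2\gg1$.

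Let $t_1(m)\ge\dots\ge t_J(m)$ be the numbers $\ell(g\Theta_0(m))$, for $g\in Q^2$. They depend only on $\Gamma m$, their sum is zero, and
$$|t_j(m\gamma)-t_j(m)|\le|(\pi_d(\gamma)\Theta_0-\Theta_0)(m)|.$$
By (2) for scalar maps, $t_j$ is within $O(\sqrt\varepsilon)$ in mean square of its mean $\bar t_j$. Since $\sum\bar t_j=0$ and $\sum\bar t_j^2\gg1$, there is an index $i$ with $\bar t_i-\bar t_{i+1}=8c_0\gg1$. Let $\tau=(\bar t_i+\bar t_{i+1})/2$, and define
$$\Omega(X)=\mathbb E_{g\in Q^2}\,\mathbf 1_{\ell(gX)>\tau}\;g^{-1}X_0,\qquad\Theta=\Omega\circ\Theta_0.$$
The map $\Omega$ is $Q^2$-equivariant and bounded by $1$. So $\Theta$ is a vector of $\pi_d$, and $\pi_d(\gamma)\Theta=\Omega\circ\pi_d(\gamma)\Theta_0$.

Outside a proportion $O(\varepsilon)$ of the classes, all the numbers $|t_j(m)-\bar t_j|$ and $|(\pi_d(\gamma)\Theta_0-\Theta_0)(m)|$, for $\gamma\in S$, are at most $c_0$. For such $m$, no value crosses the threshold $\tau$, hence $(\pi_d(\gamma)\Theta)(m)=\Theta(m)$. Moreover,
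$$\mathrm{Re}\langle\Theta(m),\Theta_0(m)\rangle=\frac1J\sum_{j\le i}t_j(m)=\frac1{J^2}\sum_{j\le i<j'}\big(t_j(m)-t_{j'}(m)\big)\gg1.$$
For every other $m$, the left hand side is nonnegative. Thus $\|\Theta\|\gg1$.

Finally, (2) applied to $A=\Theta^*\Theta$ shows that $A$ is within $O(\sqrt\varepsilon)$ of the scalar $\|\Theta\|^2/\dim V$. Chebyshev's inequality gives the claim on singular values. □

**Proof of Theorem 4.** Assume that $\varepsilon(\pi_{d'})\le\varepsilon=\varepsilon(\pi_d)$ and that $\varepsilon$ is small. We construct a section of $\pi_d$ which contradicts Lemma 5.

Writing $F(m,x)=F(x)(m)$, the sections of $\pi_d$ are the maps satisfying
$$F(\gamma_1m\gamma_2^{-1},\gamma_2x)=\rho(\gamma_1)F(m,x)\rho(\gamma_2)^{-1}.\tag{3}$$
Let $\mathcal F$ be a fundamental domain for $\Gamma$, made of a relatively compact set and finitely many vertical cusp sectors. With $\Theta$ as in Lemma 7, put $F(x)=\pi_d(\gamma)\Theta$ for $x\in\gamma\mathcal F$. Let $I(m,x,y)$ be $1$ if $F(m,x)\ne F(m,y)$, and $0$ otherwise.

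Let $Y(x)\ge1$ be the height of $x$ in the cusps, equal to $1$ on the compact part. If $x\in\mathcal F$ and $y\in\gamma\mathcal F$ are at distance at most $1$, then $\gamma$ has word length $O(Y(x))$. Therefore
$$\mathbb E_mI(m,x,y)\ll\min\{1,\varepsilon Y(x)\}.\tag{4}$$
The set $\{Y>T\}$ has volume $O(T^{-2})$, so $Y^{3/2}$ is integrable, and
$$\mathbb E_{x,y}\mathbb E_mI\ll\varepsilon,\qquad\mathbb E_{x,y}(\mathbb E_mI)^2\ll\varepsilon^{3/2}.\tag{5}$$
Define $F'$ and $I'$ in the same way for $d'$. They satisfy the same bounds.

Given $m\in\mathcal M_d$ and $k\in\mathcal M_{d'}$, let $l\in\mathcal M_{dd'}$ have the kernel of $m$ modulo $d$ and that of $k$ modulo $d'$. This defines a bijection $(\Gamma m,\Gamma k)\mapsto\Gamma l$, and
$$l=k'm=m'k\qquad\text{with }k'\in\mathcal M_{d'},\ m'\in\mathcal M_d.$$
For fixed $m$, the map $\Gamma k\mapsto\Gamma k'$ is a bijection, since $\ker k'=m\ker k$ modulo $d'$.

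Consider triples $(m,x,y)$ with $\mathrm{dist}(x,y)\le1$, modulo the action of $\Gamma\times\Gamma$ in (3), and likewise for $d'$ and $dd'$. Each of these spaces is a quotient of the space of pairs by a lattice. The maps sending $(l,x,y)$ to
$$(m,x,y),\quad(k,x,y),\quad(m',kx,ky),\quad(k',mx,my)$$
are finite coverings induced by isometries. Hence they preserve the probability measures.

Define
$$\Psi(m,k,x)=F'(k',mx)^*\,F(m',kx)\,F'(k,x),\qquad\overline\Psi(m,x)=\mathbb E_k\Psi(m,k,x).$$
By (3), $\Psi$ does not depend on the choice of $l$, it depends on $k$ only through $\Gamma k$, and $\overline\Psi$ is a section of $\pi_d$.

Let us prove that $\|\overline\Psi\|\gg1$. The map $A(l,x)=F(m,x)^*\Psi(m,k,x)$ is a section of $\pi^0_{dd'}$, and it is a product of four bounded factors. By (5), we have $\mathcal D(A)\ll\varepsilon$. Outside a set of measure $O(\varepsilon)$, all four factors have least singular value $\gg1$, so $\|A\|\gg1$. By (2) and Lemma 5, the component of $A$ with values orthogonal to $\mathbb C\,\mathrm{id}$ has norm $O(\sqrt\varepsilon)$. The remaining component, which is
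$$x\mapsto\frac1{\dim V}\,\mathbb E_m\mathrm{tr}\big(F(m,x)^*\overline\Psi(m,x)\big)\,\mathrm{id},$$
thus has norm $\gg1$. The claim follows.

Next, we bound $\mathcal D(\overline\Psi)$. We have
$$|\overline\Psi(m,x)-\overline\Psi(m,y)|\ll\mathbb E_kI'(k',mx,my)+\mathbb E_kI(m',kx,ky)+\mathbb E_kI'(k,x,y).$$
By (5), the first and third terms have mean square $O(\varepsilon^{3/2})$.

For the second term, fix $m=\mathrm{diag}(d,1)$, which identifies triples with pairs modulo $\Lambda_d$. We may choose the representatives $k$ in $\mathrm{diag}(d',1)\Lambda_d$, and then take $m'=m$. So this term is the image of $I$ by the Hecke operator in (C). The pairs at a given distance form a homogeneous space of $\mathrm{PGL}_2(\mathbb C)$ with compact stabilizers, on which $I=I^2$ has mean $O(\varepsilon)$ by (4). By (C), the second term has mean square $O(\varepsilon^2+\varepsilon/p_0)$.

Lemma 5 now gives $\varepsilon\ll\varepsilon^{3/2}+\varepsilon/p_0$. Since $\varepsilon>0$ by Lemma 6, this is impossible if $p_0$ is large and $\varepsilon$ is small. □

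## 3. Counting the representations of a given integer

We keep $\Gamma=\Gamma(M)$, and we put $H=\mathrm{SU}_f(\mathcal O)\cap\Gamma$ and $\mathcal P(n)=\{z\in\mathcal P:f(z)=n\}$. Implied constants may now depend on all the fixed data. We begin with the form of Siegel's formula that we need.

**Lemma 8.** *Let $z_0\in\mathcal P$ and $R=2M|D_K|\Delta$. Define $\sigma$ as $\sigma_{f,G}$, with $\Gamma z_0$ in place of $Ge_1$. There is a function $\varpi\ge0$, periodic modulo a power of $R$, such that*
$$\sigma(n)=\varpi(n)\prod_{p\mid n,\ p\nmid R}\Big(1-\frac{\chi(p)}p\Big),\qquad\sum_{0<|n|\le s}|n|\,\sigma(n)=s^2+O(s\log s).\tag{6}$$
*We have $\sigma(n)>0$ if and only if $f$ represents $n$ on $\Gamma z_0$ modulo every positive integer. For a constant $c_M>0$ depending only on $f$ and $M$, and for all $n\ne0$,*
$$\mathrm{Card}\;H\backslash(\mathcal P(n)\cap\Gamma z_0)=c_M\,|n|\,\sigma(n).$$

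**Proof.** The orbit $\Gamma z_0$ consists of the $z\in\mathcal P$ congruent to $z_0$ modulo $M$. Its adelic closure is a product of compact open sets $\mathcal P_p\subset(\mathcal O\otimes\mathbb Z_p)^2-\{0\}$, whose volumes do not depend on $z_0$. Since $f$ is a submersion on $\mathcal P_p$, it sends the uniform probability measure to a measure with a locally constant density $\sigma_p$ on $\mathbb Z_p$, positive exactly on $f(\mathcal P_p)$.

Let $p\nmid R$. Modulo $p$, there are $(p^2-1)(p^2-\chi(p))$ relatively prime pairs. The form takes each nonzero value on $p(p^2-1)$ of them, and vanishes on $(p-\chi(p))(p^2-1)$ of them. By Hensel's lemma,
$$\sigma_p(n)=\frac{1-\chi(p)p^{-1}\mathbf 1_{p\mid n}}{1-\chi(p)p^{-2}}.$$
Thus $\sigma=\prod_p\sigma_p$, which gives the first formula in (6) and the positivity criterion. The mean of $\varpi$ is $\bar\varpi=\prod_{p\nmid R}(1-\chi(p)p^{-2})^{-1}$. Expanding the product, the sum in (6) equals
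$$\sum_{q\le s,\ (q,R)=1}\mu(q)\chi(q)\Big(\bar\varpi\,\frac{s^2}{q^2}+O\Big(\frac sq\Big)\Big)=s^2+O(s\log s).$$

By the Hasse–Minkowski theorem, $f$ represents every nonzero rational number on $K^2$. We may therefore identify $(K^2,f)$ with an indefinite rational quaternion algebra endowed with its reduced norm. The algebraic group $\mathrm{SU}_f$ is then the group of elements of norm one, acting by right multiplication. It is simply transitive on the quadric $f=n$.

Let $H_p$ be the group of integral elements of $\mathrm{SU}_f(\mathbb Q_p)$ congruent to $\mathrm{id}$ modulo $M$. By strong approximation, the required cardinality is the product over $p$ of the numbers of $H_p$-orbits in $\{z\in\mathcal P_p:f(z)=n\}$. For the measure $dz/df$, this set has volume $\mathrm{vol}(\mathcal P_p)\sigma_p(n)$. Left multiplication by an element of norm $n$ multiplies $dz$ by $|n|_p^2$ and $f$ by $n$, so each orbit has volume $|n|_p\mathrm{vol}(H_p)$. Since $\prod_p|n|_p^{-1}=|n|$, the result follows with $c_M=\prod_p\mathrm{vol}(\mathcal P_p)/\mathrm{vol}(H_p)$. □

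Let $\mathcal C$ be the hyperbolic plane in $\mathbb H^3$ bounded by the circle $f=0$. The group $H$ acts on it with finite covolume. For $z=(u,v)$, write $\|z\|^2=|u|^2+|v|^2$.

**Lemma 9.** *For $Y\ge1$, all but $O(s^2/Y)$ of the $H$-orbits in $\{z\in\mathcal P:0<|f(z)|\le s\}$ contain a vector with $\|z\|^2\ll Ys$. In particular, there are $O(s^2)$ orbits.*

**Proof.** Fix $x_0\in\mathcal C$, and let $x_z$ be the orthogonal projection of $[z]\in\mathbb P^1(\mathbb C)$ on $\mathcal C$. We have $\|z\|^2\asymp|f(z)|\cosh\mathrm{dist}(x_0,x_z)$, as one checks for the form $|u|^2-|v|^2$. It thus suffices to count the orbits for which $x_z$ has height at least $Y$ in one of the finitely many cusps of $H\backslash\mathcal C$.

In suitable coordinates over $K$, this cusp is $\infty$, the form is a multiple of $\mathrm{Im}(u\bar v)$, and $u,v$ lie in a fixed lattice of $\mathbb C$. The group $H$ contains a map $(u,v)\mapsto(u+\tau v,v)$ with $\tau>0$. The height of $x_z$ is $|\mathrm{Im}(u/v)|$, so $0<|v|^2\ll s/Y$. For each of these $O(s/Y)$ values of $v$, we may take $u$ in a rectangle with sides $O(|v|)$ and $O(s/|v|)$, which contains $O(s)$ lattice points. □

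Theorem 1 will follow from the next result.

**Proposition 10.** *Let $(\rho,V)$ be purely noncongruence, let $\phi:\mathcal P\to V$ be $\Gamma$-equivariant, and let $\eta\in V$ be $H$-invariant. Put $\Phi(z)=\langle\phi(z),\eta\rangle$ and $r_\Phi(n)=\sum_{z\in H\backslash\mathcal P(n)}\Phi(z)$. Then for some $\kappa>0$,*
$$\sum_{0<|n|\le s}|r_\Phi(n)|\ll s^{2-\kappa}.$$

**Proof.** The maps $\phi$ and $\Phi$ are bounded, and we extend them by zero to $K^2$. Let $f(\cdot,\cdot)$ be the sesquilinear form of $f$, linear in the first variable. Fix $w\in\mathcal O^2$ with $f(w)\ne0$.

For $L$ large, let $\mathcal A$ be the set of primes $p\in[L,2L]$ of the form $p=\alpha\bar\alpha$ with $\alpha\equiv1\bmod Mf(w)$, and fix such an $\alpha$ for each $p$. By the prime ideal theorem for ray classes, $\mathrm{Card}\,\mathcal A\gg L/\log L$. For $p\in\mathcal A$, let
$$h_p(z)=z+\Big(\frac\alpha{\bar\alpha}-1\Big)\frac{f(z,w)}{f(w)}\,w.$$
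This map multiplies $w$ by $\alpha/\bar\alpha$ and fixes $w^\perp$, so it preserves $f$. Note that $\bar\alpha h_p$ and $\alpha h_p^{-1}$ belong to $\mathcal M_p$.

Let us check that $h_p$ induces a permutation of $H\backslash\mathcal P(n)$ if $p\nmid n$. It maps
$$\mathcal L^+=\{z\in\mathcal O^2:\bar\alpha\mid f(z,w)\}=\mathcal O^2\cap h_p^{-1}\mathcal O^2\qquad\text{onto}\qquad\mathcal L^-=\{z\in\mathcal O^2:\alpha\mid f(z,w)\}.$$
An integral vector with $p\nmid f(z)$ is divisible by neither $\alpha$ nor $\bar\alpha$. So $h_p$ maps $\mathcal P(n)\cap\mathcal L^+$ onto $\mathcal P(n)\cap\mathcal L^-$.

Let $H^\pm$ be the stabilizer of $\mathcal L^\pm$ in $H$. For $\gamma\in H^+$, the element $h_p\gamma h_p^{-1}$ preserves $\mathcal L^-$, hence is integral away from $\alpha$. It preserves $f$ and $p\nmid\Delta$, so its integrality at $\bar\alpha$ implies its integrality at $\alpha$. It is congruent to $\mathrm{id}$ modulo $M$, so it lies in $H^-$. By symmetry, $h_pH^+h_p^{-1}=H^-$.

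The lattices $\mathcal L^\pm$ are the preimages of lines modulo $\bar\alpha$ and $\alpha$. By strong approximation, $H$ surjects onto $\mathrm{SL}_2(\mathcal O/\bar\alpha)$ and onto $\mathrm{SL}_2(\mathcal O/\alpha)$. Hence $[H:H^\pm]=p+1$, and for each $z\in\mathcal P$, exactly one coset $H^\pm\gamma$ satisfies $\gamma z\in\mathcal L^\pm$. So both sets $H^\pm\backslash(\mathcal P(n)\cap\mathcal L^\pm)$ identify with $H\backslash\mathcal P(n)$, as required.

For $z\in\mathcal P$, let
$$\Phi_p(z)=\sum_{\gamma\in H^+\backslash H}\Phi(h_p\gamma z).$$
At most one term is nonzero, so $\Phi_p$ is bounded uniformly in $p$. It is $H$-invariant, and
$$r_\Phi(n)=\sum_{z\in H\backslash\mathcal P(n)}\Phi_p(z)\qquad\text{if }p\nmid n.\tag{7}$$

We now prove that the functions $\Phi_p$ are almost orthogonal. For $z=\gamma e_1$ with $\gamma\in\Gamma_K$, let $\mathcal H_z$ be the image by $\gamma$ of the horoball of points of height greater than $1$. Two such horoballs are disjoint unless the vectors differ by a unit. The distance from $o=(0,1)\in\mathbb H^3$ to $\mathcal H_z$ is $\log\|z\|^2$. Given $X\ge1$, let $t=\log X+3$ and
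$$W(z)=\int_{B(o,1)}\mathrm{vol}\big(B(x,t)\cap\mathcal H_z\big)\,dx.$$
Then $W\ge0$, we have $W(z)\gg1$ if $\|z\|^2\le X$, and $\sum_{z\in\mathcal P}W(z)\ll X^2$.

Call $(p,p')\in\mathcal A^2$ *good* if $p\ne p'$ and $\varepsilon(\pi_{pp'})\ge\varepsilon_0$. By Theorem 4, two pairs of distinct primes that are not good share a prime. Hence all but $O(\mathrm{Card}\,\mathcal A)$ pairs are good.

Let $(p,p')$ be good. Take $g_1=h_p\gamma_1$ and $g_2=h_{p'}\gamma_2$, with $\gamma_1,\gamma_2\in H$. A scalar multiple $m$ of $g_1g_2^{-1}$ lies in $\mathcal M_{pp'}$. At each prime, one of $g_1,g_2$ is integral and invertible. So $\Lambda=g_1^{-1}\Gamma g_1\cap g_2^{-1}\Gamma g_2$ is a subgroup of $\Gamma$, of index $(p+1)^2(p'+1)^2$. The bounded map
$$E(x)=\sum_{z\in\mathcal P}\mathbf 1_{\mathcal H_z}(x)\,\phi(g_1z)\phi(g_2z)^*\in\mathrm{End}(V)$$
satisfies $E(\lambda x)=\rho(g_1\lambda g_1^{-1})E(x)\rho(g_2\lambda g_2^{-1})^{-1}$ for $\lambda\in\Lambda$. Therefore $F(m,g_2x)=E(x)$ extends by (3) to a section of $\pi_{pp'}$.

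By Lemma 5, $\mathsf B_tE$ has mean square $O(X^{-2\delta})$ on $\Lambda\backslash\mathbb H^3$. Hence $\int_{B(o,1)}|\mathsf B_tE|\ll L^2X^{-\delta}$. Multiplying by the volume of a ball of radius $t$ and pairing with $\eta$, we get
$$\sum_{z\in\mathcal P}W(z)\,\Phi(g_1z)\overline{\Phi(g_2z)}\ll L^2X^{2-\delta}.$$
We sum this over the $O(L^2)$ choices of $(\gamma_1,\gamma_2)$, and we bound the pairs that are not good trivially. This gives
$$\sum_{z\in\mathcal P,\ \|z\|^2\le X}\big|\mathbb E_{p\in\mathcal A}\Phi_p(z)\big|^2\ll X^2\Big(\frac{\log L}L+L^4X^{-\delta}\Big).\tag{8}$$

Take $L=s^{\delta/5}$ and $Y=L^{1/4}$. An integer with $0<|n|\le s$ has $O(1)$ prime factors in $\mathcal A$. Averaging (7) over $p$, we obtain
$$\sum_{0<|n|\le s}|r_\Phi(n)|\ll\frac{s^2\log L}L+\sum_{0<|n|\le s}\ \sum_{z\in H\backslash\mathcal P(n)}\big|\mathbb E_{p\in\mathcal A}\Phi_p(z)\big|.$$
By Lemma 9, the Cauchy–Schwarz inequality and (8) with $X\asymp Ys$, the last sum is
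$$\ll\frac{s^2}Y+s^2\,Y\Big(\frac{\log L}L\Big)^{1/2}\ll s^{2-\delta/20}\log s.\qquad\square$$

**Proof of Theorem 1.** Let $N_0\subset G$ be a finite index normal subgroup of $\Gamma_K$. Choose $M\ge3$ such that the image of $\Gamma=\Gamma(M)$ in $\Gamma_K/N_0$ is as small as possible, and let $N=N_0\cap\Gamma$. Then $\Gamma(Mq)N=\Gamma$ for every $q$. So every nontrivial irreducible unitary representation of $\Gamma/N$ is purely noncongruence. Moreover $\sigma_{f,G}=\sigma_{f,\Gamma G}$, which is the mean of the densities of the $\Gamma$-orbits in $\Gamma Ge_1$. In particular, $\sigma_{f,G}$ satisfies (6).

Let $H_G=\mathrm{SU}_f(\mathcal O)\cap G$. Since the automorphs act freely on $\mathcal P(n)$ for $n\neq0$, we have
$$r_{f,G}(n)=\sum_{z\in H\backslash\mathcal P(n)}\Phi(z),\qquad\text{where}\quad\Phi(z)=\frac1{[H_G:H\cap N]}\sum_{h\in(H\cap N)\backslash H}\mathbf 1_{Ge_1}(hz).$$
The function $\Phi$ is $H$-invariant, and it is defined on the finite set $N\backslash\mathcal P$. Decompose $\ell^2(N\backslash\mathcal P)$ into irreducible representations $V$ of $\Gamma/N$, with orthogonal projections $\mathrm{pr}_V$. Then
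$$\Phi(z)=\sum_V\langle\mathrm{pr}_V\mathbf 1_{Nz},\mathrm{pr}_V\Phi\rangle.$$
Proposition 10 applies to each term with $V$ nontrivial.

The other terms add up to a positive multiple of $z\mapsto\mathbb E_{\gamma\in N\backslash\Gamma}\mathbf 1_{Ge_1}(\gamma z)$. This function is invariant under $\Gamma G$ and supported on $\Gamma Ge_1$, hence is constant on this orbit. By Lemma 8, these terms contribute $C\,|n|\,\sigma_{f,G}(n)$ to $r_{f,G}(n)$, for some constant $C$. Summing over $n$ and comparing (6) with (1) gives $C=C_{f,G}$. □

**Proof of Corollary 2.** We may assume that $\kappa<1$. By Theorem 1 and a dyadic decomposition, the difference $|r_{f,G}(n)-C_{f,G}\sigma_{f,G}(n)|n||$ exceeds $|n|^{1-\kappa/2}$ for only $O(s^{1-\kappa/2})$ integers with $0<|n|\le s$. If $\sigma_{f,G}(n)=0$, then $r_{f,G}(n)=0$. Otherwise $\sigma_{f,G}(n)\gg1/\log(2|n|)$ by (6). So we may take $\kappa'=\kappa/3$. □

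**Proof of Theorem 3 (1).** In the proof of Theorem 1, take for $N_0$ a principal congruence subgroup. Then $N=\Gamma$, and no nontrivial $V$ occurs. This gives the exact formula, and (6) gives the error term.

Let $\Pi$ be the product of the inert primes $p\le y$ not dividing $R$. There is a bounded $j\ge1$ such that $n=j\Pi$ satisfies $\varpi(n)>0$. Then $\sigma_{f,G}(n)\gg\sqrt{\log y}\gg\sqrt{\log\log n}$. So $\psi_{f,G}$ has a jump $\gg n\sqrt{\log\log n}$ at $s=n$. □

The other two assertions of Theorem 3 are proved in the following concluding remarks.

**Remark 1.** Let $f(u,v)=u\bar v+\bar uv$, $M=8|D_K|$ and $\Gamma=\Gamma(M)$. For $\gamma\in\Gamma$ with $\gamma e_1=(u,v)$, let $\theta(\gamma)=\big(\frac vu\big)$ be the quadratic residue symbol of $K$. By a theorem of Kubota [Kub], $\theta$ is a character of $\Gamma$ which is trivial on no congruence subgroup. Let $G=\ker\theta$.

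We claim that $\theta(\gamma)=1$ whenever $n=f(u,v)$ is a nonzero square. Replacing $u$ by $u+jM\sqrt{D_K}\,v$, with $j\in\mathbb Z$, changes neither $\theta$ nor $n$. We may thus assume that $u$ is prime to $n$, since each prime $p\nmid M$ excludes at most two classes of $j$ modulo $p$. As $n\equiv\bar uv\bmod u$, we get $\big(\frac vu\big)=\big(\frac{\bar u}u\big)$.

Write $u=x+y\sqrt{D_K}$, with $x,y\in\mathbb Z$ and $x\equiv1\bmod4|D_K|$. We have $\bar u\equiv2x\bmod u$ and $|u|^2\equiv1\bmod8$. Quadratic reciprocity for Jacobi symbols gives
$$\Big(\frac{\bar u}u\Big)=\Big(\frac{2x}{|u|^2}\Big)=\Big(\frac{|D_K|\,y^2}{|x|}\Big)=1,$$
which proves the claim.

Each $n=M^2j^2$ is represented by $(1,n/2)\in\Gamma e_1$. Applying the claim to the $H$-orbit of such a vector shows that $H\subset G$. Hence $r_{f,G}(n)=r_{f,\Gamma}(n)>0$ for these $n$. On the other hand, $\sigma_{f,G}=\sigma_{f,\Gamma}$, and Proposition 10 with $\rho=\theta$ gives $C_{f,G}=\frac12C_{f,\Gamma}$. Theorem 3 (2) now follows from Theorem 3 (1) for $\Gamma$.

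**Remark 2.** Assume that $f$ has no zero in $K^2-\{0\}$, so that $\mathcal C$ has compact image in the Bianchi orbifold. We adapt Selberg's construction of small eigenvalues [Sel]. A closed totally geodesic hypersurface in a finite volume hyperbolic manifold lifts to an embedded, two-sided, nonseparating one in a finite cover [Ber]. Let $G_1\subset\Gamma(3)$ define such a cover for the surface $\Sigma=H_1\backslash\mathcal C$, where $H_1=\mathrm{SU}_f(\mathcal O)\cap G_1$.

Let $\omega$ be a closed $1$-form dual to $\Sigma$, with compact support disjoint from $\Sigma$. Its periods define a surjection $\ell:G_1\to\mathbb Z$ which vanishes on $H_1$ and on parabolic elements. Let $G_k=\ell^{-1}(k\mathbb Z)$. For $\mathrm{Re}\,\tau>2$, we have
$$\sum_{n\ne0}\frac{r_{f,G_k}(n)}{|n|^\tau}=\frac1k\sum_{j\bmod k}Z_{j/k}(\tau),\qquad\text{where}\quad Z_t(\tau)=\sum_{\gamma e_1\in H_1\backslash G_1e_1}\frac{e^{2\pi it\ell(\gamma)}}{|f(\gamma e_1)|^\tau}.\tag{9}$$
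Let $\mathrm{ht}$ be the height in $\mathbb H^3$. The plane $\gamma^{-1}\mathcal C$ is a hemisphere of radius $\sqrt\Delta/|f(\gamma e_1)|$. By unfolding, $\frac{2\pi\Delta^{\tau/2}}{\tau-1}Z_t(\tau)$ is the integral over $\Sigma$ of the Eisenstein series $\sum_{\gamma e_1\in G_1e_1}e^{2\pi it\ell(\gamma)}\mathrm{ht}(\gamma^{-1}x)^\tau$.

Let $\mathsf L_t$ be the Laplacian of the connection $d+2\pi it\omega$ on $G_1\backslash\mathbb H^3$. These operators form an analytic family, and they agree outside a compact set. After multiplication by $\exp(-2\pi it\int_\infty^x\omega)$, the Eisenstein series equals
$$E-(\mathsf L_t-\lambda)^{-1}(\mathsf L_0-\lambda)E,$$
where $\lambda=\tau(2-\tau)$ and $E$ is $\mathrm{ht}^\tau$, smoothly cut off so as to be supported high in the cusp $\infty$. This continues $Z_t$ meromorphically to $\mathrm{Re}\,\tau>1$.

The bottom of the spectrum of $\mathsf L_t$ is continuous and $1$-periodic in $t$. It vanishes only for $t\in\mathbb Z$, since otherwise there is no parallel section. We perturb the simple isolated eigenvalue $0$ of $\mathsf L_0$. For $t$ small, $Z_t$ then has a single pole $\tau_t$ near $2$. This pole is simple, tends to $2$ as $t\to0$, and satisfies $\tau_t<2$ if $t\ne0$. Its residue tends to the residue $2C_{f,G_1}>0$ of $Z_0$.

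For $k$ large, only the terms with $j/k$ close to $\mathbb Z$ can contribute to the residue of (9) at $\tau_{1/k}$, and their residues have positive real parts. So (9) has a pole at $\tau_{1/k}<2$. By partial summation, (1) fails for $G_k$ whenever $\kappa>2-\tau_{1/k}$. Since $\tau_{1/k}\to2$, this proves Theorem 3 (3).
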